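\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of rigidity for degenerate vector Allen--Cahn minimizers with three wells in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bronsard, Sandier and Sternberg proved that entire minimizers of the planar Allen--Cahn system with three wells are one-dimensional when the triangle inequality between the wells is an equality. We give a short proof, based on a Hamiltonian identity, which treats two-phase and three-phase solutions together. It needs no spectral assumption on the heteroclinic connections and no assumption on how they enter the middle well.
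\end{abstract}

\section{Introduction}

For a potential $W$ with three wells, the system
\begin{equation}\label{pde}
\Delta u=\nabla W(u),\qquad u:\R^2\to\R^2,
\end{equation}
has solutions with a triple junction at infinity, provided the distances between the wells satisfy a strict triangle inequality; see \cite{BGS} for symmetric $W$ and \cite{AG,SS} for the general case. Bronsard, Sandier and Sternberg \cite{BSS} showed that in the case of equality the minimizing solutions are one-dimensional. This note gives a simpler proof of their theorem under fewer hypotheses.

We assume that $W\in C^2(\R^2;[0,\infty))$ vanishes exactly on $P=\{p_1,p_2,p_3\}$, that each $D^2W(p_i)$ is positive definite, and that
\begin{equation}\label{infty}
p\cdot\nabla W(p)\ge0\quad\text{for }|p|\ge M,
\end{equation}
where $M>\max_i|p_i|$. Let $d(p,q)$ be the infimum of $\int\sqrt{2W(\gamma)}\,|\gamma'|$ over curves $\gamma$ from $p$ to $q$, and let $d_{ij}=d(p_i,p_j)$. The degeneracy assumption is
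\begin{equation}\label{deg}
d_{13}=d_{12}+d_{23}.
\end{equation}
For maps of one or two variables we write
\[
E(u,\Omega)=\int_\Omega e_u,\qquad e_u=\tfrac12|\nabla u|^2+W(u).
\]
In one variable, Young's inequality gives
\begin{equation}\label{young}
E(f,[s,t])\ge d(f(s),f(t)).
\end{equation}
A \emph{minimizing connection} from $p_i$ to $p_j$ is a map $f$ with $f(-\infty)=p_i$, $f(+\infty)=p_j$ and $E(f,\R)=d_{ij}$. As in \cite{BSS}, we assume:
\begin{equation}\label{conn}
\parbox{0.82\textwidth}{Up to translation, there is exactly one minimizing connection $\zeta_{12}$ from $p_1$ to $p_2$ and exactly one, $\zeta_{23}$, from $p_2$ to $p_3$. There is none from $p_1$ to $p_3$.}
\end{equation}
A map $u:\R^2\to\R^2$ is a \emph{minimizer} if no compactly supported perturbation lowers its energy.

\begin{thm}\label{main}
Let $u:\R^2\to\R^2$ be a bounded nonconstant minimizer. Then, after a rotation and a translation of the coordinates, $u(x,y)\equiv\zeta_{12}(x)$ or $u(x,y)\equiv\zeta_{23}(x)$.
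\end{thm}

Boundedness is used tacitly in \cite{BSS}, and the statement is false without it; see Remark~\ref{bounded}. Four further hypotheses of \cite{BSS} are not needed here: $C^3$ regularity of $W$, distinct eigenvalues of $D^2W(p_i)$, the spectral condition of \cite{Sch} on the connections, and the condition on their tangents at $p_2$.

The proof in \cite{BSS} quotes \cite{SS} for two-phase solutions. It excludes three-phase solutions by upper and lower bounds, accurate to $o(1)$, for the energy in large disks. We instead view $y\mapsto u(\cdot,y)$ as a trajectory in $L^2$, whose potential $K$ is the excess of one-dimensional energy. In suitable coordinates its Hamiltonian vanishes. This forces it to be a shortest path for the metric $\sqrt{2K}\,\|\cdot\|_{L^2}$. But the set where $K$ is small has small diameter in that metric, so the trajectory cannot move.

Several ideas come from earlier work. Hamiltonian identities for \eqref{pde} are due to Gui \cite{Gui1}. A potential for the stress-energy tensor appears for the scalar equation in \cite{Gui2}, and Wang \cite{Wang} used its convexity to prove uniqueness of blowdowns. We use exponential decay in place of convexity. (For triple junctions, uniqueness of the blowdown is due to Geng \cite{Geng}.) Fusco \cite{Fusco} used the trajectory viewpoint and Hamiltonian identities to prove rigidity for two wells, assuming the spectral condition and an interface confined to a strip. The metric is that of Maupertuis' principle, which Monteil and Santambrogio \cite{MS} used in $L^2$ to construct solutions. The idea of saving energy by pulling two transition layers apart is taken from \cite{BSS}.

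Section 2 describes the blowdowns of $u$. Section 3 proves the diameter estimate. Section 4 proves the Hamiltonian identity and the shortest path property, and Section 5 concludes. Apart from basic elliptic and ODE theory, the proof relies on two classical results, both stated in Section 2: Baldo's $\Gamma$-convergence theorem and the classification of perimeter minimizers in the plane.

\section{Preliminaries and blowdown limits}

From now on $u$ is a bounded nonconstant minimizer and $z=(x,y)$. The constants $c,C>0$ may depend on $W$, on $u$, and on a uniform bound for the other maps involved. Elliptic estimates bound $u$ in $C^2(\R^2)$, so $e_u$ is bounded and Lipschitz. Comparison with a map equal to $p_1$ in $B_{R-1}$ gives $E(u,B_R)\le CR$ for $R\ge1$.

On bounded sets $W$ is comparable to $\dist(\cdot,P)^2$, and therefore
\begin{equation}\label{quasi}
W(p+q)\le C\big(W(p)+|q|^2\big).
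\end{equation}
The wells are hyperbolic rest points of $f''=\nabla W(f)$, so $\zeta_{12}$, $\zeta_{23}$ and their first derivatives converge exponentially at $\pm\infty$.

\begin{lemma}\label{small}
There is $\e_0>0$, depending only on $W$ and a bound for $|f|$, with the following property. If $I$ is an interval or a circle of length at least $1$ and $E(f,I)\le\e_0$, then for some $p\in P$,
\[
\|f-p\|_{L^\infty(I)}^2+\|f-p\|_{H^1(I)}^2\le CE(f,I).
\]
\end{lemma}

\begin{proof}
The function $\dist(f,P)$ has squared $H^1$ norm, hence squared supremum, at most $CE(f,I)$. For small $\e_0$, the nearest well is then the same at all points of $I$.
\end{proof}

In particular, a bounded map of finite energy on $\R$ tends to a well at each end.

\begin{lemma}\label{decay}
If $R\ge4$ and $E(u,B_R(z))\le\e_0R/2$, then $e_u(z)\le Ce^{-cR}$.
\end{lemma}

\begin{proof}
Let $F(r)=E(u,B_r(z))$. Suppose $r\ge2$ and $F'(r)\le\e_0$. Apply Lemma~\ref{small} on $\partial B_r(z)$ and compare $u$ with $p+(\rho-r+1)_+(u(r,\vartheta)-p)$, in polar coordinates $(\rho,\vartheta)$ about $z$. This gives $F(r)\le C_0F'(r)$.

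Some $r_0\in[R/2,R]$ has $F'(r_0)\le\e_0$, so $F\le C_0\e_0$ on $[2,r_0]$. Thus $F\le C_0F'$ holds on $[2,r_0]$ also at the points where $F'>\e_0$. Integrating, we get $F(2)\le Ce^{-cR}$. Finally $e_u(z)^3\le CF(2)$, because $e_u$ is bounded and Lipschitz.
\end{proof}

Let $u_R=u(R\,\cdot)$ and $E_R(v,\Omega)=\int_\Omega\frac1{2R}|\nabla v|^2+RW(v)$, so that $E_R(u_R,\Omega)=E(u,R\Omega)/R$. For $v\in BV_\loc(\R^2;P)$ with phases $S_i=\{v=p_i\}$, set
\[
E_0(v,\Omega)=\sum_{i<j}d_{ij}\,\mathcal H^1(\partial^*S_i\cap\partial^*S_j\cap\Omega).
\]
By \eqref{deg},
\begin{equation}\label{split}
E_0(v,\Omega)=d_{12}\Per(S_1,\Omega)+d_{23}\Per(S_3,\Omega).
\end{equation}
We use Baldo's theorem \cite{Baldo} in its usual form without mass constraint. For a disk $B$ and $R_n\to\infty$, it states the following.
\begin{itemize}
\item[(a)] Uniformly bounded maps $v_n$ with $E_{R_n}(v_n,B)$ bounded have a subsequence converging in $L^1$ to some $v\in BV(B;P)$.
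\item[(b)] Along it, $\liminf E_{R_n}(v_n,\Omega)\ge E_0(v,\Omega)$ for every open $\Omega\subset B$.
\item[(c)] Every $v\in BV(B;P)$ is an $L^1$ limit of maps $v_n$ with $E_{R_n}(v_n,B)\to E_0(v,B)$.
\end{itemize}
In (c) we may take $|v_n|\le M$, since by \eqref{infty} projection onto $\overline B_M$ does not increase the energy. We also use the fact that a set minimizing perimeter in $\R^2$ under compact perturbations is, up to a null set, empty, the whole plane, or a half-plane \cite[Chapter 17]{Giusti}.

\begin{lemma}\label{compact}
Every sequence $R_n\to\infty$ has a subsequence along which $u_{R_n}\to u_0\in BV_\loc(\R^2;P)$ in $L^1_\loc$, and $E_{R_n}(u_{R_n},\Omega)\to E_0(u_0,\Omega)$ for every bounded open $\Omega$ with $E_0(u_0,\partial\Omega)=0$. Each of the phases $S_1,S_3$ of $u_0$ is empty, the whole plane, or a half-plane.
\end{lemma}

\begin{proof}
The limit exists by (a). We recall the standard gluing argument. Let $v\in BV_\loc(\R^2;P)$ equal $u_0$ outside a compact subset of $B_r$, where $E_0(u_0,\partial B_r)=0$. Let $r'>r$, and take $v_n$ from (c) in $B_{r'}$. Now $u_{R_n}-v_n\to0$ in $L^2(B_{r'}\setminus B_r)$, and this annulus contains $\lfloor(r'-r)R_n\rfloor$ disjoint rings of width $1/R_n$. On one of them, $A_n$, we therefore have
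\[
E_{R_n}(u_{R_n},A_n)+E_{R_n}(v_n,A_n)+R_n\int_{A_n}|u_{R_n}-v_n|^2\to0 .
\]
By \eqref{quasi}, interpolating from $v_n$ to $u_{R_n}$ across $A_n$ costs $o(1)$. Using minimality and (b), and letting $r'\downarrow r$, we get
\[
E_0(u_0,B_r)\le\liminf E_{R_n}(u_{R_n},B_r)\le\limsup E_{R_n}(u_{R_n},B_r)\le E_0(v,B_r).
\]
So $u_0$ minimizes $E_0$. The choice $v=u_0$ gives convergence of the energy in $B_r$. Convergence in $\Omega\Subset B_r$ follows by applying (b) to $\Omega$ and to $B_r\setminus\overline\Omega$.

Let $F$ be a compact perturbation of $S_1$. In \eqref{split}, compare $(S_1,S_3)$ with the disjoint pairs $(F\setminus S_3,S_3)$ and $(S_1,S_3\setminus F)$. In a large disk this gives
\[
\Per S_1+\Per S_3\le\Per(F\setminus S_3)+\Per(S_3\setminus F)\le\Per F+\Per S_3,
\]
the last step being submodularity of the perimeter for $F$ and $\R^2\setminus S_3$. Hence $S_1$ minimizes perimeter, and by symmetry so does $S_3$.
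\end{proof}

For the rest of the paper, $R_k=2^k$.

\begin{pro}\label{blow}
There are wells $p_-=p_i$ and $p_+=p_j$, with $i<j$, and unit vectors $\nu_k$, such that $\nu_{k+1}-\nu_k\to0$ and
\[
u_{R_k}-\big(p_-\mathbf 1_{\{z\cdot\nu_k<0\}}+p_+\mathbf 1_{\{z\cdot\nu_k>0\}}\big)\to0\quad\text{in }L^1_\loc .
\]
\end{pro}

\begin{proof}
Consider the bounded sequence $\theta_k=E(u,B_{R_k})/(2R_k)$. Suppose $u_{R_k}\to u_0$ along a subsequence, and let $h_1,h_3\in[0,\infty]$ be the distances from the origin to $\partial S_1,\partial S_3$. By Lemma~\ref{compact}, along this subsequence $\theta_{k+m}\to\Theta(2^m)$ for every $m\in\mathbb Z$, where
\[
\Theta(r)=d_{12}\sqrt{(1-h_1^2/r^2)_+}+d_{23}\sqrt{(1-h_3^2/r^2)_+}\,.
\]
This function is nondecreasing. If $\Theta(1)=\Theta(2)$, then each of $h_1,h_3$ is $0$ or at least $2$, so the common value lies in $\Sigma=\{0,d_{12},d_{23},d_{13}\}$.

It follows that $\theta_k$ converges. Otherwise some $t\notin\Sigma$ would satisfy $\theta_k\ge t\ge\theta_{k+1}$ for infinitely many $k$, and a limit along these $k$ would have $\Theta(1)=t=\Theta(2)$. The limit of $\theta_k$ is positive, since otherwise Lemma~\ref{decay} gives $e_u\equiv0$.

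So for every limit $u_0$, the number $\Theta(2^m)$ is positive and independent of $m$. Thus $h_1,h_3\in\{0,\infty\}$, and they are not both infinite. As $S_1$ and $S_3$ are disjoint, $u_0$ takes two different values on the two sides of a line through the origin. By compactness there are maps $H_k$ of this form with $u_{R_k}-H_k\to0$ in $L^1_\loc$. Since $u_{R_{k+1}}=u_{R_k}(2\,\cdot)$ and $H_k=H_k(2\,\cdot)$, we have $H_{k+1}-H_k\to0$. Hence the pair of wells is eventually constant, and $\nu_{k+1}-\nu_k\to0$.
\end{proof}

We keep this notation and set $\sigma=d(p_-,p_+)$.

\section{Almost minimizers in 1D}

We write $\|\cdot\|$ for the norm of $L^2(\R)$. A \emph{path} is a Lipschitz map $v:\R\times[s_0,s_1]\to\R^2$ such that
\[
|v-p_\pm|+|\nabla v|\le C_ve^{-c_v|x|}\quad\text{for }\pm x\ge0,
\]
with some constants $c_v,C_v>0$. A \emph{profile} is a Lipschitz map of $x$ alone with the same decay. For profiles $f$ and $g$, define
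\[
K(f)=E(f,\R)-\sigma\ge0,\qquad D(f,g)=\inf\int_{s_0}^{s_1}\sqrt{2K(v(\cdot,s))}\;\|v_s(\cdot,s)\|\,ds,
\]
where the infimum is over paths with $v(\cdot,s_0)=f$ and $v(\cdot,s_1)=g$. Clearly $D$ is symmetric and satisfies the triangle inequality.

We shall compare almost minimizers with the following \emph{models}:
\begin{align*}
Z_a&=\zeta_{ij}(\cdot-a)&&\text{if }ij=12\text{ or }23,\\
Z_{a,b}&=\zeta_{12}(\cdot-a)+\zeta_{23}(\cdot-b)-p_2,\quad a\le b,&&\text{if }ij=13 .
\end{align*}
On each side of $(a+b)/2$, the map $Z_{a,b}$ differs from one of the two translated connections by at most $Ce^{-c(b-a)}$ in $W^{1,1}$. Together with \eqref{deg}, this gives
\begin{equation}\label{interact}
K(Z_a)=0,\qquad K(Z_{a,b})\le Ce^{-c(b-a)}.
\end{equation}

\begin{lemma}\label{models}
Let $f_n$ be uniformly bounded profiles with $K(f_n)\to0$. Along a subsequence there are models $Z^n$ with $\|f_n-Z^n\|\to0$. If $ij=13$, then $Z^n=Z_{a_n,b_n}$ with $b_n-a_n\to\infty$.
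\end{lemma}

\begin{proof}
Let $\phi=d(p_1,\cdot)$, so that $\phi(p_+)-\phi(p_-)=\sigma$ by \eqref{deg}. Applying \eqref{young} on $(-\infty,s]$ and on $[t,\infty)$, we find
\[
E(f_n,[s,t])\le\phi(f_n(t))-\phi(f_n(s))+K(f_n).
\]
Any sequence of translates of $f_n$ has a subsequence converging locally uniformly and weakly in $H^1_\loc$. The limit $f$ satisfies $E(f,[s,t])\le\phi(f(t))-\phi(f(s))$ for all $s<t$. Thus $\phi\circ f$ is nondecreasing and $f$ has finite energy. If $f(0)\notin P$, then $f$ is a minimizing connection from some $p_l$ to some $p_m$ with $l<m$. By \eqref{conn}, it is a translate of $\zeta_{12}$ if $\phi(f(0))=d_{12}/2$, and of $\zeta_{23}$ if $\phi(f(0))=d_{12}+d_{23}/2$.

Suppose $ij=13$. Choose $a_n<b_n$ at which $\phi\circ f_n$ takes these two values. After passing to a subsequence and adding constants to $a_n$ and $b_n$, we have $f_n(a_n+\cdot)\to\zeta_{12}$ and $f_n(b_n+\cdot)\to\zeta_{23}$. These limits are not translates of each other, so $b_n-a_n\to\infty$.

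Fix a large $L$ and let $I_n=[a_n-L,a_n+L]\cup[b_n-L,b_n+L]$. On $I_n$, $f_n-Z_{a_n,b_n}\to0$ uniformly. By lower semicontinuity, $\liminf E(f_n,I_n)\ge\sigma-Ce^{-cL}$, and so
\[
\limsup E(f_n,\R\setminus I_n)\le Ce^{-cL}.
\]
By Lemma~\ref{small}, for large $n$ the map $f_n$ is within $Ce^{-cL}$ of a well, in $L^2$ and in $L^\infty$, on each of the three components of $\R\setminus I_n$. Its values on $\partial I_n$ show that these wells are $p_1,p_2,p_3$, in this order. The same estimate holds for $Z_{a_n,b_n}$. Hence $\limsup\|f_n-Z_{a_n,b_n}\|\le Ce^{-cL}$, and $L$ is arbitrary.

If $ij=12$ or $23$, the same argument applies with only one of the two intervals.
\end{proof}

\begin{pro}\label{diam}
If $f_n$ and $g_n$ are uniformly bounded profiles with $K(f_n)\to0$ and $K(g_n)\to0$, then $D(f_n,g_n)\to0$.
\end{pro}

\begin{proof}
It suffices to prove this along a subsequence. Take $Z^n$ from Lemma~\ref{models}. By \eqref{quasi}, $K$ is bounded on the straight segment from $f_n$ to $Z^n$, uniformly in $n$. So $D(f_n,Z^n)\le C\|f_n-Z^n\|\to0$. The same applies to $g_n$, and it remains to join two models.

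Since $K$ vanishes on the path $s\mapsto Z_s$, we have $D(Z_a,Z_{a'})=0$.

If $ij=13$ and $A\le a\le b\le B$, move $b$ to $B$ and then $a$ to $A$, at unit speed. The gap between the layers grows at unit speed, so \eqref{interact} gives
\[
D(Z_{a,b},Z_{A,B})\le C\int_{b-a}^\infty e^{-c\ell}\,d\ell\le Ce^{-c(b-a)}.
\]
With $A=\min(a,a')$ and $B=\max(b,b')$, we obtain
\[
D(Z_{a,b},Z_{a',b'})\le Ce^{-c(b-a)}+Ce^{-c(b'-a')}.
\]
This tends to $0$ as both gaps tend to infinity.
\end{proof}

\section{Hamiltonian identity and upper bound}

\begin{pro}\label{ham}
After a rotation of the coordinates, the restriction of $u$ to any strip $\R\times[y_1,y_2]$ is a path, and
\begin{gather}
K(u(\cdot,y))=\tfrac12\|u_y(\cdot,y)\|^2\quad\text{for every }y,\label{equi}\\
\int_{-R_k}^{R_k}\|u_y(\cdot,y)\|^2\,dy=o(R_k).\label{sub}
\end{gather}
\end{pro}

\begin{proof}
By \eqref{pde},
\[
\partial_y\big(e_u-|u_y|^2\big)=\partial_x(u_x\cdot u_y),\qquad \partial_x\big(e_u-|u_x|^2\big)=\partial_y(u_x\cdot u_y).
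\]
Hence there is a $C^1$ map $V:\R^2\to\R^2$ with $DV=(\nabla u)^T\nabla u+(e_u-|\nabla u|^2)\,\mathrm{Id}$. In any orthonormal frame $(\nu,\tau)$ this reads
\begin{equation}\label{flux}
\partial_\nu V=\big(e_u-|\partial_\tau u|^2\big)\,\nu+(\partial_\nu u\cdot\partial_\tau u)\,\tau .
\end{equation}

\smallskip\noindent\textbf{Step 1: $V$ has a limit in each phase.}
Let $\tau_k=\nu_k^\perp$, and let $Q_k$ be the square $\{|z\cdot\nu_k|<R_k,\ |z\cdot\tau_k|<R_k\}$. Proposition~\ref{blow} and Lemma~\ref{compact}, applied along subsequences on which $\nu_k$ converges, give
\begin{equation}\label{square}
E(u,Q_k)=2\sigma R_k+o(R_k),\qquad E\big(u,B_{5R_k}\cap\{|z\cdot\nu_k|>R_k/8\}\big)=o(R_k).
\end{equation}
For large $k$, Lemma~\ref{decay} therefore applies, with $R=R_k/8$, at each point of the convex sets
\[
G_k^\pm=\{|z|\le4R_k,\ \pm z\cdot\nu_k\ge R_k/4\}.
\]
So on $G_k^\pm$ the map $u$ stays near a single well, which is $p_\pm$ by Proposition~\ref{blow}, and
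\begin{equation}\label{G}
|u-p_\pm|+|\nabla u|+|DV|\le Ce^{-cR_k}\quad\text{on }G_k^\pm .
\end{equation}
The oscillation of $V$ on $G_k^\pm$ is thus at most $CR_ke^{-cR_k}$, which is summable in $k$. Since $\nu_{k+1}-\nu_k\to0$, the set $G_k^\pm$ meets $G_{k+1}^\pm$ for large $k$. Consequently there are vectors $V_\pm$ with $\sup_{G_k^\pm}|V-V_\pm|\to0$.

\smallskip\noindent\textbf{Step 2: the directions $\nu_k$ converge.}
Each segment crossing $Q_k$ in the direction $\nu_k$ runs from $G_k^-$ to $G_k^+$. By \eqref{young} and \eqref{G},
\[
\int_{Q_k}\tfrac12|\partial_{\nu_k}u|^2+W(u)\ge2\sigma R_k-o(R_k).
\]
In view of \eqref{square}, $\int_{Q_k}|\partial_{\tau_k}u|^2=o(R_k)$. Integrating \eqref{flux} over $Q_k$ and using the Cauchy--Schwarz inequality, we get
\[
2R_k(V_+-V_-)=2\sigma R_k\,\nu_k+o(R_k).
\]
Thus $\nu_k$ converges. We rotate the coordinates so that its limit is $(1,0)$; then $V_+-V_-=(\sigma,0)$.

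\smallskip\noindent\textbf{Step 3: conclusion.}
For large $k$, the part of the cone $\{\pm x\ge|y|\}$ where $R_k\le|z|\le2R_k$ lies in $G_k^\pm$. Hence, in this cone, $|u-p_\pm|+|\nabla u|\le Ce^{-c|z|}$, and $V\to V_\pm$ at infinity. In particular $u$ is a path on every strip. Integrating the first component of \eqref{flux}, with $\nu=(1,0)$, along a horizontal line gives
\[
\int_\R\Big(\tfrac12|u_x|^2+W(u)-\tfrac12|u_y|^2\Big)\,dx=\sigma,
\]
which is \eqref{equi}. Equivalently, $\int_\R e_u\,dx=\sigma+\|u_y\|^2$. By Lemma~\ref{compact} and the decay in the cones, the energy of $u$ in $\R\times(-R_k,R_k)$ is $2\sigma R_k+o(R_k)$. This proves \eqref{sub}.
\end{proof}

We work in these coordinates from now on. Minimality compares $u$ only with competitors of the same height. The identity \eqref{equi} removes this restriction, because it makes a change of height free to first order.

\begin{pro}\label{upper}
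For all $y_1<y_2$,
\[
\int_{y_1}^{y_2}\|u_y(\cdot,y)\|^2\,dy\le D\big(u(\cdot,y_1),u(\cdot,y_2)\big).
\]
\end{pro}

\begin{proof}
The \emph{action} of a path $w$ on $[\alpha,\beta]$ is
\[
\mathcal A(w)=\int_\alpha^\beta\Big(\tfrac12\|w_y\|^2+K(w(\cdot,y))\Big)dy=E\big(w,\R\times(\alpha,\beta)\big)-\sigma(\beta-\alpha).
\]
By \eqref{equi}, the action of $u$ on $[\alpha,\beta]$ is $\int_\alpha^\beta\|u_y\|^2dy$. No path $w$ on $[\alpha,\beta]$ with the same end profiles has smaller action: cut off $w-u$ near $|x|=L$, use minimality, and let $L\to\infty$.

Let $v$ be a path from $u(\cdot,y_1)$ to $u(\cdot,y_2)$, and let $\e>0$. The bi-Lipschitz change of parameter
\[
\frac{dy}{ds}=\frac{\|v_s\|+\e}{\sqrt{2K(v(\cdot,s))+\e}}
\]
turns $v$ into a path $w$ on some interval $[y_1,y_3]$, with
\begin{equation}\label{maup}
\mathcal A(w)\le\int_{s_0}^{s_1}\sqrt{2K(v(\cdot,s))+\e}\;\big(\|v_s\|+\e\big)\,ds .
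\end{equation}
For large $k$, continue $w$ on $[y_3,R_k]$ by the restriction of $u$ to $\R\times[y_2,R_k]$, stretched in $y$ by the factor
\[
\lambda_k=\frac{R_k-y_3}{R_k-y_2}=1+O(1/R_k).
\]
Stretching divides the kinetic part of the action by $\lambda_k$ and multiplies the potential part by $\lambda_k$. By \eqref{equi}, each part initially equals $J_k/2$, where $J_k=\int_{y_2}^{R_k}\|u_y\|^2dy$. The continued path has the same end profiles as $u$ on $[y_1,R_k]$, so
\[
\int_{y_1}^{y_2}\|u_y\|^2\,dy+J_k\le\mathcal A(w)+\tfrac12\big(\lambda_k+\lambda_k^{-1}\big)J_k=\mathcal A(w)+J_k+\frac{(\lambda_k-1)^2}{2\lambda_k}J_k .
\]
The last term tends to $0$ by \eqref{sub}. It remains to let $\e\to0$ in \eqref{maup} and take the infimum over $v$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By \eqref{sub}, there are $y_k^-\in[-R_k,-R_k/2]$ and $y_k^+\in[R_k/2,R_k]$ such that $\|u_y(\cdot,y_k^\pm)\|\to0$. By \eqref{equi}, $K(u(\cdot,y_k^\pm))\to0$. Propositions~\ref{upper} and~\ref{diam} now give
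\[
\int_{y_k^-}^{y_k^+}\|u_y(\cdot,y)\|^2\,dy\le D\big(u(\cdot,y_k^-),u(\cdot,y_k^+)\big)\to0 .
\]
Therefore $u(x,y)=f(x)$, and $K(f)=0$ by \eqref{equi}. So $f$ is a minimizing connection from $p_-$ to $p_+$. By \eqref{conn}, it is a translate of $\zeta_{12}$ or $\zeta_{23}$. \qed

\begin{rmrk}\label{bounded}
The statement in \cite{BSS} does not mention boundedness, but its proof starts from a sequence of blowdowns converging in $L^1_\loc$. Every minimizer with such a sequence is bounded. Indeed, projection onto large balls in the target shows that a minimizer is locally bounded, so it solves \eqref{pde} classically. By \eqref{infty}, $(|u|-M)_+$ is then subharmonic, and hence at most $C\liminf_{R\to\infty}\|u_R\|_{L^1(B_1)}$ at every point. Theorem~\ref{main} thus covers every minimizer to which the argument of \cite{BSS} applies.

Some such restriction is necessary. Suppose $W$ is bounded, which can be arranged by flattening it above a high level without affecting the other hypotheses. The metric $d$ is complete, so there is a geodesic ray from $p_1$ to infinity. Keep the part after the last well it meets, and parametrize it by a map $f$ with $\frac12|f'|^2=W(f)$. The parameter ranges over all of $\R$, because $W$ is bounded and vanishes quadratically at the wells. Equality holds in \eqref{young} for all $s<t$. Applying \eqref{young} to competitors along horizontal lines shows that $u(x,y)=f(x)$ is a minimizer, and it is unbounded.
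\end{rmrk}

\end{document}
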